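\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{case}{Case}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\flow}{\varphi}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Transitivity of Anosov flows on arbitrary covers}
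\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37D20; Secondary 37C27, 57K32}

\begin{document}

\begin{abstract}
We determine all the covers, regular or not, on which a skew $\R$-covered Anosov flow of a closed $3$-manifold remains transitive: they are the covers whose fundamental group has full limit set. In particular, they do not depend on the flow. This extension of Hedlund's theorem fails for every transitive flow that is not $\R$-covered, and on a hyperbolic manifold such a flow is determined by its transitive covers. We also give, in every dimension, a homological criterion for transitivity on regular covers of subexponential growth.
\end{abstract}

\maketitle

\section{Introduction}

The geodesic flow of a hyperbolic surface $\HH^2/H$ is transitive exactly when $H$ is \emph{of the first kind}, that is, when its limit set is the whole circle. This criterion dates from the 1930s (see Hedlund \cite{Hed39}), and Eberlein \cite{Ebe72} extended the theory to variable curvature. The proofs use the fact that any two points at infinity are joined by an orbit.

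A general Anosov flow has no such property, and its orbits need not even be quasigeodesics. Transitivity of its lifts to infinite covers, which is a hypothesis in the counting theorems of Dougall and Sharp \cite{DS21}, has been studied for regular covers. Gogolev and Rodriguez Hertz \cite{GRH} treated the maximal abelian cover. Barthelm\'e and Lu \cite{BL25} asked how common transitivity is among all infinite covers, and gave criteria for abelian covers and for regular covers of $\R$-covered flows. We consider the following form of their problem.

\begin{question*}
Let $\flow$ be a transitive Anosov flow on a closed $3$-manifold $M$. For which subgroups $H<\pi_1(M)$ is the lift $\flow_H$ of $\flow$ to $M_H=\wM/H$ transitive? How much does the answer depend on $\flow$?
\end{question*}

Throughout, $3$-manifolds are closed and orientable, and we leave aside flows that are orbit equivalent to suspensions. Then $M$ is hyperbolic, Seifert fibered over a hyperbolic orbifold, or non-geometric. Accordingly, $\pi_1(M)$ acts on a space $Y$, which is $\HH^3$, $\HH^2$, or the tree of the JSJ decomposition. We say that $H$ is \emph{of the first kind} if its limit set is all of $\partial Y$.

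\subsection{Transitivity on arbitrary covers: the $\R$-covered case}

An Anosov flow is \emph{$\R$-covered} if its weak stable foliation lifts to a foliation of $\wM$ with leaf space $\R$. Those that are not suspensions are called \emph{skew}. They include all contact Anosov flows in dimension $3$. Our main result is that Hedlund's criterion holds for all of them.

\begin{thmintro}\label{thmA}
Let $\flow$ be a skew Anosov flow on a $3$-manifold $M$, and let $H$ be any subgroup of $\pi_1(M)$. Then $\flow_H$ is transitive if and only if $H$ is of the first kind.
\end{thmintro}

For normal subgroups this recovers the theorem of Barthelm\'e and Lu on skew flows. Their proof spreads one periodic orbit over the cover by deck transformations, which a general cover does not have. When $M$ is hyperbolic, Theorem \ref{thmA} says that $\flow_H$ is transitive exactly when the geodesic flow on $T^1M_H$ is. This holds, for instance, whenever the injectivity radius of $M_H$ is bounded above.

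\subsection{Transitivity on regular covers: the non-$\R$-covered case}

The criterion holds for no other transitive flow, even if one restricts it to regular covers.

\begin{thmintro}\label{thmB}
Let $\flow$ be a transitive Anosov flow on a $3$-manifold $M$ that is not $\R$-covered. Then $\pi_1(M)$ has a normal subgroup $N$ of the first kind such that $\flow_N$ has no periodic orbit.
\end{thmintro}

The closest earlier result is that of Barthelm\'e, Mann, Paulet and Zalloum \cite{BMPZ}, who show that for such flows a generic element of $\pi_1(M)$ represents no periodic orbit. On hyperbolic manifolds, the dependence on the flow is as strong as it can be.

\begin{thmintro}\label{thmC}
Let $\flow$ and $\psi$ be Anosov flows on a hyperbolic $3$-manifold. They are transitive on the same covers if and only if both are $\R$-covered, or they are orbit equivalent by a homeomorphism isotopic to the identity.

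In all other cases there is a regular cover on which one flow is transitive and the other has no periodic orbit.
\end{thmintro}

Orbit equivalences are not required to preserve the direction of the flow. Since a hyperbolic manifold can carry arbitrarily many inequivalent skew flows \cite{BoM22}, the first alternative cannot be removed.

\subsection{Covers of subexponential growth: a homological condition}

The homological criteria of \cite{GRH,BL25} for abelian covers extend to a much larger class of deck groups, in every dimension.

\begin{thmintro}\label{thmD}
Let $\flow$ be a transitive Anosov flow on a closed manifold $M$, and let $N$ be a normal subgroup such that $G=\pi_1(M)/N$ has subexponential growth. Then $\flow_N$ is transitive if and only if every nonzero homomorphism $G\to\R$ takes both signs on the periodic orbits of $\flow$.
\end{thmintro}

For every Anosov flow on a hyperbolic $3$-manifold, we deduce the list of its transitive covers of finite topological type.

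\begin{corintro}\label{corE}
Let $\flow$ be an Anosov flow on a hyperbolic $3$-manifold $M$, and let $H<\pi_1(M)$ be finitely generated and of infinite index. Then $\flow_H$ is transitive if and only if a finite index subgroup of $H$ is the fiber group of a fibration $M'\to S^1$, where $M'$ is a finite cover of $M$ and the class of the fibration takes both signs on the periodic orbits in $M'$.
\end{corintro}

\begin{rem}
These results do not settle the question in full. For flows that are not $\R$-covered, we have no geometric criterion that applies to every subgroup, and we prove Theorem \ref{thmC} only on hyperbolic manifolds.
\end{rem}

\subsection*{Outline}
Section \ref{sec:background} contains two general criteria for transitivity and the known results that we use. Theorem \ref{thmA} is proved in Section \ref{sec:skew}, and Theorems \ref{thmB} and \ref{thmC} in Section \ref{sec:branching}. Section \ref{sec:homology} proves Theorem \ref{thmD} and Corollary \ref{corE}.

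\section{Lifted flows and structure of the orbit space}\label{sec:background}

We write $\pi=\pi_1(M)$. A flow is \emph{transitive} if, for all nonempty open sets $U$ and $V$, there are arbitrarily large times at which the image of $U$ meets $V$. Stable and unstable leaves are weak leaves unless we say otherwise.

\subsection{Two criteria for transitivity}

In this subsection $\flow$ is an Anosov flow on a closed manifold of any dimension. The closing lemma and the local product structure \cite{FH19} hold on all covers, with constants that depend only on $\flow$.

Call two periodic orbits of $\flow_H$ \emph{related} if the unstable leaf of each meets the stable leaf of the other. By the inclination lemma this is an equivalence relation, the stable leaves of related orbits have the same closure, and so do their unstable leaves. Fix $\delta>0$ such that periodic orbits passing within $\delta$ of each other are related.

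\begin{lemma}\label{lem:basic}
For any subgroup $H<\pi$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\flow_H$ is transitive;
\item the periodic orbits of $\flow_H$ are dense;
\item some periodic orbit of $\flow_H$ has a dense stable leaf and a dense unstable leaf.
\end{enumerate}
In particular, transitivity is unchanged when $H$ is replaced by a subgroup of finite index.
\end{lemma}

\begin{proof}
The closing lemma gives (i)$\Rightarrow$(ii). If (ii) holds, then all periodic orbits are related, because $M_H$ is connected. The closure of either leaf of one of them therefore contains all the others, which gives (iii). If $\alpha$ is as in (iii), any nonempty open set meets the stable leaf of $\alpha$. Its forward images accumulate on the whole unstable leaf of $\alpha$, which gives (i). The last assertion is clear for (ii).
\end{proof}

The use of $\varepsilon$-dense orbits in the next statement comes from \cite{GRH,BL25}.

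\begin{lemma}\label{lem:dense}
Assume that $\flow$ is transitive and that $N$ is normal in $\pi$. If $\flow_N$ has a periodic orbit whose projection $\alpha$ is $\delta/3$-dense in $M$, then $\flow_N$ is transitive.
\end{lemma}

\begin{proof}
Since $N$ is normal, all the lifts of $\alpha$ to $M_N$ are periodic. Their union is $\delta/3$-dense, so they are all related. The union of their stable leaves is the preimage of the stable leaf of $\alpha$, and is dense. These leaves have the same closure, so each of them is dense. The same holds for unstable leaves, and Lemma \ref{lem:basic} applies.
\end{proof}

\subsection{The orbit space}

From now until the end of Section \ref{sec:branching}, $M$ has dimension $3$ and $\flow$ is not orbit equivalent to a suspension. The following facts are due to Barbot \cite{Bar95a} and Fenley \cite{Fen94}; see also \cite{BM}.

The lifted flow on $\wM$ has no periodic orbit, and its orbit space $P$ is a plane. Each stable leaf separates $\wM$ into two components. The space $\Lambda^s$ of stable leaves is a simply connected, non-compact, possibly non-Hausdorff $1$-manifold. For $o\in P$, the stable leaves that meet the unstable leaf of $o$ form an embedded open interval $I(o)\subset\Lambda^s$.

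The stabilizer of a leaf is trivial or infinite cyclic. A nontrivial element that preserves a leaf fixes exactly one orbit in it. It acts as a contraction on one of the two leaves of $P$ through that orbit, and as an expansion on the other. We write $\cP(\flow)$ for the set of nontrivial elements of $\pi$ that fix an orbit. Thus $\flow_H$ has a periodic orbit if and only if $H$ meets $\cP(\flow)$.

Let $\pi^+$ be the subgroup, of index at most $2$, that preserves the orientation of $\Lambda^s$. If $\flow$ is transitive, every $\pi^+$-orbit in $\Lambda^s$ is dense. Anosov flows on hyperbolic manifolds are transitive \cite{Bru93}, and those on Seifert manifolds are $\R$-covered \cite{Ghy84,Bar96}.

\begin{theorem}[\cite{Bar95a,Fen94}]\label{thm:skew}
A skew flow is transitive. There is an action of $\pi^+$ on $\R$, by increasing homeomorphisms that commute with $x\mapsto x+1$, such that $P$ with its $\pi^+$-action is the strip
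\[
\{(u,s)\in\R^2\mid u<s<u+1\}
\]
with the diagonal action. The unstable leaves are the level sets of $u$, and the stable leaves are those of $s$.
\end{theorem}

\begin{theorem}[Fenley \cite{Fen95,Fen98}]\label{thm:twosided}
If $\flow$ is not $\R$-covered, then $\Lambda^s$ branches in both directions: some increasing sequence of leaves has two distinct limits, and so does some decreasing sequence.
\end{theorem}

For lozenges and Birkhoff annuli we refer to \cite{BM}. The only property of a lozenge that we need is that every stable leaf meeting it also meets the unstable leaves of its corners.

\begin{theorem}[Barbot \cite{Bar95b}, Barbot--Fenley \cite{BF13}]\label{thm:tori}
Every subgroup of $\pi$ isomorphic to $\Z^2$ meets $\cP(\flow)$. Every embedded incompressible torus is homotopic to a union of Birkhoff annuli. For each lift of the resulting immersed torus to $\wM$, there is a nontrivial $c\in\pi^+$ such that the lift projects in $P$ into a union of lozenges and their corners, with all the corners fixed by $c$.
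\end{theorem}

We also need the following results about hyperbolic manifolds.

\begin{theorem}\label{thm:hyperbolic}
Assume that $M$ is hyperbolic, and identify $\wM$ with $\HH^3$.
\begin{enumerate}[label=(\roman*)]
\item \textup{(Thurston \cite{Thu97}, Fenley \cite{Fen12})} If $\flow$ is $\R$-covered, the inclusion of each stable leaf in $\HH^3$ extends continuously to the circle at infinity of the leaf.
\item \textup{(Fenley \cite{Fen22})} If $\flow$ is not $\R$-covered, its orbits in $\HH^3$ are quasigeodesics with uniform constants.
\item \textup{(Barthelm\'e--Frankel--Mann \cite{BFM25})} If $\psi$ is an Anosov flow on $M$ and $\cP(\flow)=\cP(\psi)$, then $\flow$ and $\psi$ are orbit equivalent by a homeomorphism isotopic to the identity.
\end{enumerate}
\end{theorem}

\subsection{Subgroups of the first kind}

The manifold $M$ is irreducible, and $\pi$ is not virtually solvable \cite{Pla81}. By geometrization, one of the three cases of the introduction occurs. In each there is an equivariant Lipschitz map $q\colon\wM\to Y$: the identity of $\HH^3$, the lifted Seifert fibration, or the map that collapses $\wM$ onto the tree dual to the lifted JSJ tori. In the last case the lifted tori are the preimages of the midpoints of the edges, and the action on the tree is minimal, non-elementary and acylindrical \cite{WZ10}.

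\begin{definition}
A \emph{half-space} of $Y$ is a component of the complement of a totally geodesic hypersurface if $Y=\HH^2$ or $\HH^3$, and of the midpoint of an edge if $Y$ is a tree. A \emph{half-space} of $\wM$ is the preimage under $q$ of a half-space of $Y$.
\end{definition}

Half-spaces are connected, and each contains half-spaces arbitrarily far from its complement. The pairs of endpoints of axes of loxodromic elements of $\pi$ are dense in $\partial Y\times\partial Y$. We use the following standard facts.
\begin{enumerate}[label=(Y\arabic*)]
\item\label{Y1} For any $x\in\wM$, a subgroup $H$ is of the first kind if and only if $Hx$ meets every half-space. This property is unchanged when $H$ is replaced by a subgroup of finite index.
\item\label{Y2} For any two half-spaces $B_0$ and $B$, some $g\in\pi^+$ satisfies $g(\wM\setminus B_0)\subset B$.
\item\label{Y3} A subgroup of the first kind contains a non-abelian free group. If $M$ is hyperbolic, it acts minimally on $S^2=\partial\HH^3$.
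\end{enumerate}

\section{$\R$-covered flows and arbitrary covers}\label{sec:skew}

In this section $\flow$ is skew, and we use the coordinates of Theorem \ref{thm:skew}. The group $\pi^+$ acts on $\partial Y$ and on the circle $S^1=\R/\Z$. We will match the half-spaces of $\wM$ with the arcs of $S^1$, in order to pass from one action to the other. All arcs are open and nonempty.

If a nontrivial $g\in\pi^+$ fixes the orbit $(u,s)$, then $s$ is its only fixed point in $(u,u+1)$. So its fixed set in $\R$ is $(u+\Z)\cup(s+\Z)$, and it acts on $S^1$ with one attracting and one repelling fixed point. Since periodic orbits are dense, taking powers of such elements gives the following:
\begin{equation}\label{eq:proximal}
\text{for all arcs $I_0$ and $I$, some $g\in\pi^+$ satisfies } g(S^1\setminus I_0)\subset I.
\end{equation}

\subsection{Triples and half-spaces}

We first recall Thurston's description of $\wM$ as a space of triples \cite{Thu97}; see also \cite{BFeM}. Let
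\[
\Theta=\{(a,b,c)\in\R^3\mid a<b<c<a+1\}.
\]
Choose a metric on $M$ for which the flow strictly increases the length of strong unstable vectors. Given $x\in\wM$ on the orbit $(u,s)$, let $(u,s')$, with $s'>s$, be the orbit reached by moving a distance $1$ along the strong unstable leaf of $x$. As $x$ runs along an orbit, its strong unstable distance to another orbit of the same unstable leaf increases strictly from $0$ to $\infty$. Hence $x\mapsto(u,s,s')$ is a continuous bijection $\wM\to\Theta$, and so a homeomorphism. It is $\pi^+$-equivariant, and we use it to identify $\wM$ with $\Theta$.

The entries of a triple project to three distinct points of $S^1$, and any three distinct points arise in this way. For an arc $I$, set
\[
\Theta(I)=\{x\in\Theta\mid\text{at least two entries of $x$ project into $I$}\}.
\]
This set is open, and disjoint arcs give disjoint sets.

\begin{lemma}\label{lem:toroidal}
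If $M$ is not hyperbolic, there are an arc $I_0$ and a half-space $B_0$ with $\Theta(I_0)\cap B_0=\varnothing$.
\end{lemma}

\begin{proof}
Some subgroup $A\cong\Z^2$ of $\pi^+$ preserves the boundary of a half-space of $Y$. Indeed, one can take the group of a vertical torus over a closed geodesic, or of a JSJ torus, up to finite index. By Theorem \ref{thm:tori}, some nontrivial $c\in A$ fixes an orbit. Let $I$ and $J$ be the two arcs bounded by the fixed points of $c$ in $S^1$. Since $A$ commutes with $c$, it preserves each of them. So it preserves the closed set
\[
\Sigma=\Theta\setminus(\Theta(I)\cup\Theta(J)).
\]

We claim that $\Sigma/A$ is compact. A triple in $\Sigma$ has at most one entry over $I$ and at most one over $J$, so one of its entries lies in the fixed set $\operatorname{Fix}(c)\subset\R$. This set is order isomorphic to $\Z$. The group $A$ acts on it nontrivially, since point stabilizers are cyclic, and hence with finitely many orbits.

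It is therefore enough to fix $z\in\operatorname{Fix}(c)$ and to show that $\langle c\rangle$ acts cocompactly on the triples of $\Sigma$ that have $z$ as an entry. Let $z'$ be the fixed point of $c$ in $(z,z+1)$. These triples are
\[
(z,a,b),\qquad(b-1,z,a),\qquad(a-1,b-1,z),
\]
where $(a,b)\in(z,z']\times[z',z+1)$ and $(a,b)\neq(z',z')$. The action of $c$ on these pairs is conjugate to that of a nontrivial homothety on a closed quadrant minus its vertex. This action is cocompact, which proves the claim.

It follows that $q(\Sigma)$ lies in a bounded neighborhood of the boundary of a half-space. So some half-space $B_0$ is disjoint from $\Sigma$. Being connected, $B_0$ lies in one of the disjoint open sets $\Theta(I)$ and $\Theta(J)$, and misses the other.
\end{proof}

When $M$ is hyperbolic, the torus is replaced by the sphere-filling curve of Thurston and Fenley \cite{Thu97,Fen12}. We derive the form that we need.

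\begin{lemma}\label{lem:curve}
If $M$ is hyperbolic, there is a continuous, surjective, $\pi^+$-equivariant map $f\colon S^1\to S^2$.
\end{lemma}

\begin{proof}
The orbits in a stable leaf are uniform quasigeodesics of that leaf, and their backward ideal points in the leaf vary continuously \cite{Fen94}. By Theorem \ref{thm:hyperbolic}(i), the orbit $(u,s)$ therefore converges in backward time to a point of $S^2$, which depends continuously on $u$ when $s$ is fixed. Orbits of the same unstable leaf are backward asymptotic, so this point does not depend on $s$. Call it $f(u)$. The map $f\colon\R\to S^2$ is continuous and equivariant.

Suppose that $g\in\pi^+$ translates the orbit $(u,s)$ in the direction of the flow. Then $f(u)$ is the repelling fixed point of $g$ in $S^2$. The element $g$ also fixes $(u+1,s+1)$, with the same local dynamics in $P$, so it translates that orbit in the direction of the flow as well. Hence $f(u+1)=f(u)$. Such $u$ are dense, so $f$ descends to $S^1$. Its image is closed and $\pi^+$-invariant, and is therefore $S^2$.
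\end{proof}

If $M$ is hyperbolic, call a triple \emph{admissible} if its entries have three distinct images under $f$. If $M$ is not hyperbolic, call every triple admissible.

\begin{proposition}\label{prop:compare}
Let $x\in\Theta$ be admissible, and let $O=\pi^+x$.
\begin{enumerate}[label=(\alph*)]
\item For every half-space $B$ there is an arc $I$ with $O\cap\Theta(I)\subset B$.
\item For every arc $I$ there is a half-space $B$ with $O\cap B\subset\Theta(I)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first find an arc $I_0$ and a half-space $B_0$ such that
\begin{equation}\label{eq:miss}
O\cap\Theta(I_0)\cap B_0=\varnothing.
\end{equation}
By Lemma \ref{lem:toroidal} we may assume that $M$ is hyperbolic. Choose $I_0$ so small that $f(\overline{I_0})\neq S^2$. Suppose that $g_nx\in\Theta(I_0)$, with $g_n\in\pi^+$, converges to a point $\xi\in S^2$. After passing to a subsequence, there is $\eta\in S^2$ such that $g_n\zeta\to\xi$ for all $\zeta\neq\eta$, and there are two entries of $x$ that every $g_n$ sends into $I_0$. One of these two entries, say $a$, satisfies $f(a)\neq\eta$. Then
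\[
\xi=\lim g_nf(a)=\lim f(g_na)\in f(\overline{I_0}).
\]
So $O\cap\Theta(I_0)$ accumulates in $S^2$ only on $f(\overline{I_0})$. A small half-space about a point of $S^2\setminus f(\overline{I_0})$ then satisfies \eqref{eq:miss}.

For (a), use \ref{Y2} to choose $g\in\pi^+$ with $g(\wM\setminus B_0)\subset B$, and take $I=gI_0$.

For (b), use \eqref{eq:proximal} to choose $g\in\pi^+$ with $g(S^1\setminus I_0)\subset I$, and take $B=gB_0$. If $y\in O\cap B$, then $g^{-1}y\notin\Theta(I_0)$ by \eqref{eq:miss}. So two entries of $g^{-1}y$ project outside $I_0$, and $y\in\Theta(I)$.
\end{proof}

\subsection{Minimality and transitivity}

\begin{proposition}\label{prop:minimal}
If $H<\pi^+$ is of the first kind, then $H$ acts minimally on $\R$.
\end{proposition}

\begin{proof}
First, $H$ preserves no nonempty closed discrete subset of $\R$. Otherwise it would act on that subset through a cyclic group, with cyclic kernel, contradicting \ref{Y3}.

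Next we show that $H$ acts minimally on $S^1$. Let $Z\subset S^1$ be nonempty, closed and $H$-invariant. There is an admissible triple $x$ with at least two entries over $Z$. If $M$ is not hyperbolic, this is because $Z$ is not a single point, by the first paragraph. If $M$ is hyperbolic, it is because $f(Z)=S^2$, by \ref{Y3}.

Let $I$ be any arc. By \ref{Y1} and Proposition \ref{prop:compare}(b), there is $h\in H$ with $hx\in\Theta(I)$. Of the three entries of $hx$, at least two lie over $I$ and at least two lie over $Z$. Hence $Z$ meets $I$. As $I$ is arbitrary, $Z=S^1$.

Finally we pass to $\R$. Since $H$ has no global fixed point, its orbits are unbounded, and some $h\in H$ satisfies $h(0)>1$. This element commutes with the unit translation, so it has no fixed point. Thus every $H$-orbit meets $[0,h(0)]$, and there is a minimal nonempty closed invariant set $K\subset\R$. It is not discrete, so it has no isolated point.

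The closure of every $H$-orbit contains $K$. Indeed, let $t\notin K$, let $J$ be the bounded component of $\R\setminus K$ containing $t$, and let $k\in K$. There are distinct translates of the left endpoint of $J$ that converge to $k$. The corresponding translates of $J$ are pairwise disjoint, so their lengths tend to $0$, and the translates of $t$ converge to $k$.

So $K$ is the only minimal set, and hence $K+1=K$. Its image in $S^1$ is closed and invariant, which gives $K=\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{lem:basic} and \ref{Y1}, we may assume that $H<\pi^+$.

Suppose that $H$ is of the first kind. It is not abelian, so by H\"older's theorem it does not act freely on $\R$. Hence some nontrivial element of $H$ preserves a leaf, and fixes an orbit $(u,s)$. By Proposition \ref{prop:minimal}, both $Hu$ and $Hs$ are dense in $\R$. The corresponding periodic orbit of $\flow_H$ thus has dense stable and unstable leaves, and $\flow_H$ is transitive by Lemma \ref{lem:basic}.

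Conversely, suppose that $\flow_H$ is transitive. Fix an admissible triple $x$ and a half-space $B$, and let $I$ be given by Proposition \ref{prop:compare}(a). The orbits fixed by nontrivial elements of $H$ are dense in $P$, so some $h\in H\cap\cP(\flow)$ has its attracting fixed point in $I$. At most one entry of $x$ lies over the repelling fixed point of $h$. So for large $n$ we have $h^nx\in\Theta(I)$, and hence $h^nx\in B$. By \ref{Y1}, $H$ is of the first kind.
\end{proof}

\section{Non-$\R$-covered flows and regular covers}\label{sec:branching}

In this section $\flow$ is transitive and not $\R$-covered, so $Y$ is $\HH^3$ or a tree. We use branching to find a segment in $Y$ that no periodic orbit follows. We then choose a normal subgroup in which every nontrivial element has to follow a translate of that segment.

\begin{lemma}\label{lem:separate}
Let $X\subset\wM$ be connected and disjoint from some stable leaf. Then there is $g\in\pi$ such that no orbit meets both $X$ and $gX$.
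\end{lemma}

\begin{proof}
Orient $\Lambda^s$, and write $F^-$ for the component of $\wM\setminus F$ on the negative side of a stable leaf $F$. We may choose the orientation so that $X\subset l^-$ for some leaf $l$. By Theorem \ref{thm:twosided}, some decreasing sequence of leaves has two distinct limits $F_1$ and $F_2$. Each of these lies on the positive side of the other, so $F_1^-\cap F_2^-=\varnothing$.

Since $\pi^+l$ is dense, there is $g_i\in\pi^+$ such that $g_il$ crosses a short transversal to $F_i$ on its negative side. Then $g_iX\subset(g_il)^-\subset F_i^-$. The sets $F_i^-$ are unions of orbits, so we can take $g=g_1^{-1}g_2$.
\end{proof}

The normal subgroup comes from the Greendlinger lemma of geometric small cancellation theory. We state it for the two actions at hand, which are acylindrical actions of a torsion-free group. We write $\ncl{\gamma}$ for the normal closure of $\gamma$ in $\pi$.

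\begin{theorem}[Gromov, Delzant \cite{Del96}; see {\cite[\S2]{CL13}} and \cite{DGO17} for non-proper actions]\label{thm:greendlinger}
Let $\gamma\in\pi$ be loxodromic on $Y$. There is $r>0$ such that for every $\ell>0$ there is $m\geq1$ with the following property. For every $y\in Y$ and every nontrivial $h\in\ncl{\gamma^m}$, the geodesic $[y,hy]$ has a subsegment of length $\ell$ in the $r$-neighborhood of a translate of the axis of $\gamma$.
\end{theorem}

In particular, each such $h$ is loxodromic, and we may take $y$ on its axis. Two geodesics of $\HH^3$ that stay $r$-close for a long time come very close, and two such geodesics of a tree overlap. So for any $\ell$ and $\varepsilon>0$ we can choose $m$ such that:
\begin{itemize}
\item[$(*)$] the axis of every nontrivial $h\in\ncl{\gamma^m}$ has a segment of length $\ell$ that is $\varepsilon$-close to a translate of the axis of $\gamma$, and is contained in this translate if $Y$ is a tree.
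\end{itemize}
The subgroup $\ncl{\gamma^m}$ is of the first kind, since its limit set is nonempty and $\pi$-invariant.

\subsection{Hyperbolic manifolds}

Assume that $M$ is hyperbolic. By Theorem \ref{thm:hyperbolic}(ii) and the Morse lemma, there is $R$ such that every orbit $o$ is within Hausdorff distance $R$ of a geodesic $o^*$, which depends continuously on $o$. Let $\cG(\flow)$ be the set of these unoriented geodesics. It is $\pi$-invariant. It is also closed: if $o_n^*$ converges, the orbits $o_n$ meet a fixed ball, so they have a convergent subsequence.

\begin{lemma}\label{lem:axes}
Let $\gamma\in\pi$ be nontrivial.
\begin{enumerate}[label=(\roman*)]
\item The axis of $\gamma$ lies in $\cG(\flow)$ if and only if $\gamma\in\cP(\flow)$.
\item If $\gamma\notin\cP(\flow)$, then $\ncl{\gamma^m}$ is disjoint from $\cP(\flow)$ for some $m\geq1$.
\end{enumerate}
Moreover, some nontrivial element of $\pi$ is not in $\cP(\flow)$.
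\end{lemma}

\begin{proof}
If $\gamma$ fixes $o$, its axis is $o^*$. Conversely, suppose that its axis is $o^*$. Then $o$ projects into a compact subset of $\wM/\langle\gamma\rangle$, and the closing lemma gives a periodic orbit in this cover. So $\gamma$ has a periodic point in $P$. Since $M$ is orientable, $\gamma$ preserves the orientation of the plane $P$, and Brouwer's theorem on plane homeomorphisms gives it a fixed point. This proves (i).

Suppose that $\gamma\notin\cP(\flow)$. The set $\cG(\flow)$ is closed and invariant, and $\langle\gamma\rangle$ acts cocompactly on its axis. So there are $\ell$ and $\varepsilon$ such that no geodesic of $\cG(\flow)$ has a segment of length $\ell$ that is $\varepsilon$-close to a translate of this axis. Now (ii) follows from $(*)$ and (i).

For the last assertion, let $X$ be the closed ball of radius $R$ about a point $y$. It misses some stable leaf, because $\Lambda^s$ is not compact. Let $g$ be given by Lemma \ref{lem:separate}. The geodesic through $y$ and $gy$ is not in $\cG(\flow)$, since the corresponding orbit would meet both $X$ and $gX$. Axes of elements of $\pi$ are dense among all geodesics, so some axis is not in $\cG(\flow)$.
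\end{proof}

This proves Theorem \ref{thmB} when $M$ is hyperbolic.

\begin{proof}[Proof of Theorem \ref{thmC}]
Two $\R$-covered flows are transitive on the same covers by Theorem \ref{thmA}. An orbit equivalence isotopic to the identity lifts to every cover and preserves density of periodic orbits. So flows related by such an equivalence are also transitive on the same covers. It remains to construct the regular cover in the other cases.

If exactly one of the flows is $\R$-covered, apply Theorem \ref{thmB} to the other one. By Theorem \ref{thmA}, the $\R$-covered flow is transitive on the resulting cover.

Suppose that neither flow is $\R$-covered, and that they are not orbit equivalent by a homeomorphism isotopic to the identity. By Theorem \ref{thm:hyperbolic}(iii), after exchanging the flows if necessary, there is $g\in\cP(\flow)\setminus\cP(\psi)$. Let $o$ be an orbit of $\flow$ fixed by $g$. Then $o^*\notin\cG(\psi)$ by Lemma \ref{lem:axes}(i).

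Since $\flow$ is transitive, it has a $1/n$-dense periodic orbit for each $n$. Choose lifts $o_n$ of these orbits that converge to $o$. Fix $n$ so large that $1/n<\delta/3$ and $o_n^*\notin\cG(\psi)$, and let $\gamma$ generate the stabilizer of $o_n$. Then $\gamma\notin\cP(\psi)$. By Lemma \ref{lem:axes}(ii), there is $m\geq1$ such that $\psi_N$ has no periodic orbit, where $N=\ncl{\gamma^m}$. On the other hand, $o_n$ projects to a periodic orbit of $\flow_N$. So $\flow_N$ is transitive by Lemma \ref{lem:dense}.
\end{proof}

\subsection{Non-geometric manifolds}

Here we apply Lemma \ref{lem:separate} to a lifted torus instead of a ball. The next lemma provides a leaf that misses it.

\begin{lemma}\label{lem:proper}
Let $c\in\pi^+\cap\cP(\flow)$. The intervals $I(o)$, where $o$ ranges over the orbits fixed by $c$, do not cover $\Lambda^s$.
\end{lemma}

\begin{proof}
Let $o$ be fixed by $c$, and let $J$ be one of the two components of $I(o)$ minus the stable leaf of $o$. Then $c$ preserves $J$ and has no fixed point in it. So $J$ has no proper nonempty $c$-invariant subinterval.

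The leaves that are nonseparated from another leaf form a nonempty $\pi$-invariant set, which is therefore dense. Choose $F\in J$ nonseparated from a leaf $F'\neq F$. Suppose that $F'\in I(o')$ for some $o'$ fixed by $c$. Then $I(o')\cap J$ is nonempty and $c$-invariant, and it is an interval because $\Lambda^s$ is simply connected. So $J\subset I(o')$. The interval $I(o')$ then contains both $F$ and $F'$, which is impossible.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmB}]
We may assume that $Y$ is a tree. Let $\Pi\subset\wM$ be a lifted JSJ torus. Lift the homotopy of Theorem \ref{thm:tori} to a homotopy from the inclusion of $\Pi$ to a map with image $X$. This homotopy is proper, and its tracks have diameter at most some constant $D$. By invariance of intersection numbers modulo $2$, a path meets $X$ whenever its endpoints lie on opposite sides of $\Pi$, at distance more than $D$ from $\Pi$.

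With $c$ as in Theorem \ref{thm:tori}, every stable leaf that meets $X$ lies in $I(o)$ for some orbit $o$ fixed by $c$. By Lemmas \ref{lem:proper} and \ref{lem:separate}, there is $g\in\pi$ such that no orbit meets both $X$ and $gX$. Let $\sigma$ be a segment of $Y$ that contains the edges dual to $\Pi$ and $g\Pi$.

Suppose that $h$ is loxodromic on $Y$, that its axis contains $\sigma$, and that it fixes an orbit. If $x$ lies on this orbit, then so do the points $h^nx$, and $q(h^nx)$ tends to the two ends of the axis as $n\to\pm\infty$. So the orbit goes arbitrarily far on both sides of $\Pi$, and likewise for $g\Pi$. It then meets both $X$ and $gX$, a contradiction. Since $\cP(\flow)$ is invariant under conjugation, no loxodromic element of $\cP(\flow)$ has a translate of $\sigma$ in its axis.

Choose a loxodromic element $\gamma$ whose axis contains $\sigma$. Let $\ell$ be the length of $\sigma$ plus the translation length of $\gamma$, and choose $m$ as in $(*)$. The axis of every nontrivial element of $N=\ncl{\gamma^m}$ contains a translate of $\sigma$. So $N$ is disjoint from $\cP(\flow)$.
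\end{proof}

\section{Homological conditions beyond abelian covers}\label{sec:homology}

In the proof of Theorem \ref{thmD}, $M$ has any dimension and $\flow$ is any transitive Anosov flow. The argument combines closed pseudo-orbits, as in Fried's work on cross sections \cite{Fri82}, with Plante's averaging argument \cite{Pla75}.

Fix a small $\eta>0$, then a much smaller $\eta'>0$, and a finite $\eta'$-dense set $V\subset M$. Let $\cD$ be the directed graph with vertex set $V$ and an edge $p\to p'$ whenever $d(\flow^1(p),p')<\eta$. Map this edge to $M$ as an orbit segment followed by a short geodesic. Then every $\eta/2$-pseudo-orbit of $\flow^1$ is $\eta'$-close to a directed path. Let $\cD_N\to\cD$ be the pullback of the cover $M_N\to M$. These graphs have the following properties.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The map $\pi_1(\cD)\to\pi$ is onto. Indeed, two vertices at distance at most $3\eta'$ have a common predecessor, and the resulting path between them is homotopic to the short geodesic.
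\item\label{G2} Every periodic orbit has a positive multiple that is freely homotopic to a directed cycle: take a multiple of the period that is close to an integer. Conversely, by the closing lemma, every directed cycle of $\cD$ or $\cD_N$ is freely homotopic to a periodic orbit that shadows it. The shadowing distance tends to $0$ with $\eta$.
\item\label{G3} If $\flow_N$ is transitive, any vertex of $\cD_N$ can be reached from any other by a directed path. Indeed, the periodic points of $\flow_N$ are dense and are recurrent under its time-one map. Since $M_N$ is connected, any two points are then joined by an $\eta/2$-pseudo-orbit. In particular, this applies to $\cD$ itself.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thmD}]
Suppose that $\flow_N$ is transitive. By \ref{G3} and \ref{G2}, every conjugacy class of $G$ is represented by a periodic orbit of $\flow$. So every nonzero homomorphism $G\to\R$ takes both signs on periodic orbits.

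Suppose now that $\flow_N$ is not transitive. By Lemma \ref{lem:basic}, some ball in $M_N$ meets no periodic orbit. If $\eta$ is small enough, \ref{G2} gives a vertex $v$ of $\cD_N$ that lies on no directed cycle. Let $Z$ be the set of vertices reached from $v$ by directed paths of positive length. For an edge $p\to p'$ of $\cD_N$, set
\[
b(p\to p')=\mathbf 1_Z(p')-\mathbf 1_Z(p).
\]
Then $b\geq0$, and $b=1$ on the edges that leave $v$.

Let $B_n$ be the ball of radius $n$ about $v$ in the undirected graph $\cD_N$. For an edge $e$ of $\cD$, let $w_n(e)$ be the sum of $b$ over the lifts of $e$ that start in $B_n$. Let $s_n=\sum_e w_n(e)$. The sequence $s_n$ is positive and nondecreasing. It grows subexponentially, because $\cD_N$ is quasi-isometric to $G$. So for each $j\geq1$ there is $n_j\geq j$ with
\begin{equation}\label{eq:shell}
s_{n_j+j}\leq(1+1/j)\,s_{n_j-j}.
\end{equation}
After passing to a subsequence, $w_{n_j}/s_{n_j}$ converges to a nonnegative function $w$ on the edges of $\cD$, with total sum $1$. We regard $b$, $w_n$ and $w$ as $1$-cochains.

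Let $\lambda$ be a closed edge path of length $k$ in $\cD$, not necessarily directed, that represents an element of $N$. All its lifts are closed, so $b$ sums to zero along each of them. Add these equalities over the lifts that start in $B_n$. For each occurrence of an edge $e$ in $\lambda$, the lifts of $e$ that appear are distinct. They include all the lifts that start in $B_{n-k}$, and they all start in $B_{n+k}$. Therefore
\[
|w_n(\lambda)|\leq k\,(s_{n+k}-s_{n-k})\qquad(n\geq k),
\]
and $w(\lambda)=0$ by \eqref{eq:shell}.

By \ref{G1}, $w$ thus defines a homomorphism $\omega\colon G\to\R$. It is nonnegative on directed cycles, and hence on periodic orbits by \ref{G2}. By \ref{G3}, some directed cycle passes through an edge with $w>0$. So $\omega\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corE}]
Suppose that $\flow_H$ is transitive. We claim that $H$ is of the first kind. If $\flow$ is $\R$-covered, this is Theorem \ref{thmA}. Otherwise, the endpoints of $o^*$ lie in the limit set of $H$ for a dense set of orbits $o$, and hence for all $o$ by continuity. These endpoints form a $\pi$-invariant set, so the limit set is $S^2$.

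By the tameness theorem \cite{Ago04,CG06} and the covering theorem \cite{Can96}, a finitely generated subgroup of $\pi$ is geometrically finite or a virtual fiber group. A geometrically finite subgroup of infinite index is not of the first kind. So $H$ is a virtual fiber group.

Finally, if $H$ is a virtual fiber group, Lemma \ref{lem:basic} lets us replace it by the fiber group of a fibration $M'\to S^1$. Theorem \ref{thmD}, applied to $M'$ with $G=\Z$, shows that the lifted flow is transitive exactly when the class of the fibration takes both signs on periodic orbits.
\end{proof}

On a toroidal manifold, a flow that is not $\R$-covered can behave like a skew flow on some JSJ pieces. Theorems \ref{thmA} and \ref{thmC} then point in opposite directions, which leads to the following question.

\begin{question*}
Let $\flow$ and $\psi$ be transitive, non-$\R$-covered Anosov flows on a non-geometric $3$-manifold. If they are transitive on the same covers, must $\cP(\flow)=\cP(\psi)$?
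\end{question*}

\begin{thebibliography}{BFM25}

\bibitem[Ago04]{Ago04} I.~Agol, \emph{Tameness of hyperbolic 3-manifolds}, arXiv:math/0405568.

\bibitem[Bar95a]{Bar95a} T.~Barbot, \emph{Caract\'erisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles}, Ergodic Theory Dynam. Systems \textbf{15} (1995).

\bibitem[Bar95b]{Bar95b} T.~Barbot, \emph{Mise en position optimale de tores par rapport \`a un flot d'Anosov}, Comment. Math. Helv. \textbf{70} (1995).

\bibitem[Bar96]{Bar96} T.~Barbot, \emph{Flots d'Anosov sur les vari\'et\'es graph\'ees au sens de Waldhausen}, Ann. Inst. Fourier \textbf{46} (1996).

\bibitem[BF13]{BF13} T.~Barbot and S.~Fenley, \emph{Pseudo-Anosov flows in toroidal manifolds}, Geom. Topol. \textbf{17} (2013).

\bibitem[BFeM]{BFeM} T.~Barthelm\'e, S.~Fenley and K.~Mann, \emph{Reconstructing flows from the orbit space}, arXiv:2509.01594.

\bibitem[BFM25]{BFM25} T.~Barthelm\'e, S.~Frankel and K.~Mann, \emph{Orbit equivalences of pseudo-Anosov flows on 3-manifolds}, Invent. Math. \textbf{240} (2025).

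\bibitem[BL25]{BL25} T.~Barthelm\'e and L.~Lu, \emph{Transitive Anosov flows on non-compact manifolds}, arXiv:2503.22975.

\bibitem[BM]{BM} T.~Barthelm\'e and K.~Mann, \emph{Pseudo-Anosov flows: a plane approach}, arXiv:2509.15375.

\bibitem[BMPZ]{BMPZ} T.~Barthelm\'e, K.~Mann, N.~Paulet and A.~Zalloum, \emph{Pseudo-Anosov flows and the geometry of Anosov-like group actions}, arXiv:2605.12837.

\bibitem[BoM22]{BoM22} J.~Bowden and K.~Mann, \emph{$C^0$ stability of boundary actions and inequivalent Anosov flows}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{55} (2022).

\bibitem[Bru93]{Bru93} M.~Brunella, \emph{Separating the basic sets of a nontransitive Anosov flow}, Bull. London Math. Soc. \textbf{25} (1993).

\bibitem[CG06]{CG06} D.~Calegari and D.~Gabai, \emph{Shrinkwrapping and the taming of hyperbolic 3-manifolds}, J. Amer. Math. Soc. \textbf{19} (2006).

\bibitem[Can96]{Can96} R.~Canary, \emph{A covering theorem for hyperbolic 3-manifolds and its applications}, Topology \textbf{35} (1996).

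\bibitem[CL13]{CL13} S.~Cantat and S.~Lamy, \emph{Normal subgroups in the Cremona group}, Acta Math. \textbf{210} (2013).

\bibitem[DGO17]{DGO17} F.~Dahmani, V.~Guirardel and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017).

\bibitem[Del96]{Del96} T.~Delzant, \emph{Sous-groupes distingu\'es et quotients des groupes hyperboliques}, Duke Math. J. \textbf{83} (1996).

\bibitem[DS21]{DS21} R.~Dougall and R.~Sharp, \emph{Anosov flows, growth rates on covers and group extensions of subshifts}, Invent. Math. \textbf{223} (2021).

\bibitem[Ebe72]{Ebe72} P.~Eberlein, \emph{Geodesic flows on negatively curved manifolds I}, Ann. of Math. \textbf{95} (1972).

\bibitem[Fen94]{Fen94} S.~Fenley, \emph{Anosov flows in 3-manifolds}, Ann. of Math. \textbf{139} (1994).

\bibitem[Fen95]{Fen95} S.~Fenley, \emph{One sided branching in Anosov foliations}, Comment. Math. Helv. \textbf{70} (1995).

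\bibitem[Fen98]{Fen98} S.~Fenley, \emph{The structure of branching in Anosov flows of 3-manifolds}, Comment. Math. Helv. \textbf{73} (1998).

\bibitem[Fen12]{Fen12} S.~Fenley, \emph{Ideal boundaries of pseudo-Anosov flows and uniform convergence groups with connections and applications to large scale geometry}, Geom. Topol. \textbf{16} (2012).

\bibitem[Fen22]{Fen22} S.~Fenley, \emph{Non $\R$-covered Anosov flows in hyperbolic 3-manifolds are quasigeodesic}, arXiv:2210.09238.

\bibitem[FH19]{FH19} T.~Fisher and B.~Hasselblatt, \emph{Hyperbolic flows}, European Mathematical Society, 2019.

\bibitem[Fri82]{Fri82} D.~Fried, \emph{The geometry of cross sections to flows}, Topology \textbf{21} (1982).

\bibitem[Ghy84]{Ghy84} \'E.~Ghys, \emph{Flots d'Anosov sur les 3-vari\'et\'es fibr\'ees en cercles}, Ergodic Theory Dynam. Systems \textbf{4} (1984).

\bibitem[GRH]{GRH} A.~Gogolev and F.~Rodriguez Hertz, \emph{Abelian Livshits theorems and geometric applications}, arXiv preprint, 2020.

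\bibitem[Hed39]{Hed39} G.~A.~Hedlund, \emph{The dynamics of geodesic flows}, Bull. Amer. Math. Soc. \textbf{45} (1939).

\bibitem[Pla75]{Pla75} J.~Plante, \emph{Foliations with measure preserving holonomy}, Ann. of Math. \textbf{102} (1975).

\bibitem[Pla81]{Pla81} J.~Plante, \emph{Anosov flows, transversely affine foliations, and a conjecture of Verjovsky}, J. London Math. Soc. \textbf{23} (1981).

\bibitem[Thu97]{Thu97} W.~Thurston, \emph{Three-manifolds, foliations and circles, I}, arXiv:math/9712268.

\bibitem[WZ10]{WZ10} H.~Wilton and P.~Zalesskii, \emph{Profinite properties of graph manifolds}, Geom. Dedicata \textbf{147} (2010).

\end{thebibliography}

\end{document}
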